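\documentclass[10pt,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Families of pseudo-arc attractors]{Families of pseudo-arc attractors: unique physical measures and smooth realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

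\begin{abstract}
We realize the natural extensions of all transitive interval maps as global attractors of a continuous family of disc homeomorphisms. Any prescribed invariant measure becomes the unique physical measure, its basin has full Lebesgue measure, and it varies continuously with the data. For the pseudo-arc attractors of \v Cin\v c and Oprocha, uniqueness was known for a countable set of parameters and relative to a parameter-dependent reference measure. We also determine exactly which Lebesgue measure-preserving interval maps admit a realization in which the lifted Lebesgue measure is physical. Finally, we construct a statistically stable family of $C^\infty$ diffeomorphisms of the disc, parametrized by all Liouville numbers, with pseudo-arc attractors and weakly mixing physical measures. Every interior point off the attractor is generic, and the prime ends rotation number equals the parameter. In class $C^1$ the parameter set has full measure in the circle.
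\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the statistical behaviour of typical orbits in families of planar attractors, and above all of attractors homeomorphic to the pseudo-arc. By Bing's theorem \cite{Bing}, the pseudo-arc is the only nondegenerate continuum that is both arc-like and hereditarily indecomposable.

Barge and Martin \cite{BM} used Brown's approximation theorem \cite{Br} to turn inverse limits of interval maps into attractors of disc homeomorphisms. Boyland, de Carvalho and Hall made this Brown--Barge--Martin (BBM) construction depend continuously on a parameter \cite{BdCH1} and proved statistical stability for the attractors of tent maps \cite{BdCH2}. \v Cin\v c and Oprocha \cite{CO} showed that a generic map in the space $C_\lambda(I)$ of continuous maps of $I=[0,1]$ preserving Lebesgue measure $\lambda$ has the pseudo-arc as its inverse limit. Their main result \cite[Theorem~1.6]{CO} is a continuous family of disc homeomorphisms, indexed by a dense $G_\delta$ subset of $C_\lambda(I)$, with pseudo-arc attractors and continuously varying physical measures. A family of pseudo-circle attractors was later built in \cite{CO2}.

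Three issues remain after these works. First, the measures are physical relative to an auxiliary Oxtoby--Ulam measure that changes with the parameter. The difficulty of replacing it by area without losing continuity is explained in \cite[Section~6.4]{BdCH2}. Second, uniqueness of the physical measure is obtained in \cite{CO} only for a countable set of parameters, and the authors leave open whether several physical measures appear for the others. Third, the maps are only homeomorphisms, and the problem of finding a similar family in the $C^1$ topology is raised in \cite{CO}. We address all three.

\subsection{Statements of the results}

Let $D$ be the closed unit disc and $\mathcal H(D)$ its group of homeomorphisms with the uniform metric. A compact set $\Lambda=\Phi(\Lambda)\subset\Int D$ is the \emph{global attractor} of $\Phi\in\mathcal H(D)$ if $\Phi^n$ converges to $\Lambda$ uniformly on compact subsets of $\Int D$. A point $z$ is \emph{generic} for a measure $\mu$ if $\frac1n\sum_{i<n}\delta_{\Phi^i(z)}\to\mu$ in the weak* topology. The measure is \emph{physical} if its generic points form a set of positive area.

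For a surjection $f\in C(I)$, let $\hat f$ be the natural extension of $f$ to $\hat I_f=\underleftarrow{\lim}(I,f)$, and let $\hat\nu$ be the lift of an $f$-invariant probability measure $\nu$. Denote by $\cP$ the space of all pairs $p=(f,\nu)$ with $f$ transitive, equipped with the product of the uniform and weak* topologies. We do not assume that $\nu$ is ergodic.

\begin{thm}\label{thm:main}
There is a continuous family $\{\Phi_p\}_{p\in\cP}\subset\mathcal H(D)$ with global attractors $\Lambda_p$ such that the following hold for every $p=(f,\nu)\in\cP$.
\begin{enumerate}[(a)]
\item A homeomorphism $\iota_p\colon\hat I_f\to\Lambda_p$ conjugates $\hat f$ to $\Phi_p|_{\Lambda_p}$.
\item $\Lambda_p$ depends continuously on $p$ in the Hausdorff metric.
\item $\mu_p:=(\iota_p)_*\hat\nu$ depends continuously on $p$ in the weak* topology.
\item Lebesgue almost every point of $D$ is generic for $\mu_p$. In particular, $\mu_p$ is the only physical measure of $\Phi_p$.
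\end{enumerate}
\end{thm}

The transitive maps contain an open dense subset of $C_\lambda(I)$ \cite{BCOT2}. A generic map in $C_\lambda(I)$ is weakly mixing \cite{BT}, has the shadowing property \cite{BCOT1} and generates the pseudo-arc \cite{CO}, and the first two properties pass to $\hat f$ (see \cite[Corollary~1.4]{CO}). Taking $\nu=\lambda$ therefore gives the following.

\begin{cor}
There is a family with all the properties of \cite[Theorem~1.6]{CO} for which the reference measure is Lebesgue measure on $D$ and the physical measure is unique for every parameter. It extends, keeping (a)--(d) above, to all transitive maps in $C_\lambda(I)$.
\end{cor}

Our construction also gives a Lebesgue reference measure for the whole tent family of \cite{BdCH2}; see Remark~\ref{rem:tent}. The next result shows that the range of maps in the corollary is the largest possible, apart from two trivial exceptions.

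\begin{thm}\label{thm:range}
For $f\in C_\lambda(I)$ the following are equivalent.
\begin{enumerate}[(a)]
\item Some $\Phi\in\mathcal H(D)$ has a global attractor on which it is conjugate to $\hat f$, and the image of $\hat\lambda$ under the conjugacy is physical.
\item $f$ is transitive, or $f\in\{\id,1-\id\}$.
\end{enumerate}
\end{thm}

We now turn to differentiable families. Natural extensions cannot be used here. If $f$ is transitive and $\hat I_f$ is the pseudo-arc, then $\hat f$ has infinite entropy \cite{Mouron}, so it has no Lipschitz realization. Let $\T=\R/\mathbb Z$, let $\|x\|$ be the distance from $x$ to $\mathbb Z$, and let $R_\alpha$ be the rotation of $D$ by the angle $2\pi\alpha$. Put
$$A_k:=\Big\{\alpha\in\T\setminus\mathbb Q:\ \liminf_{q\to\infty}q^k\|q\alpha\|=0\Big\}\quad(k\in\N),\qquad A_\infty:=\bigcap_{k\in\N}A_k.$$
These are dense $G_\delta$ sets. The set $A_1$ has full measure, and $A_\infty$ is the set of Liouville numbers.

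\begin{thm}\label{thm:smooth}
Let $1\le k\le\infty$. There is a family $\{\Psi_\alpha\}_{\alpha\in A_k}$ of $C^k$ diffeomorphisms of $D$, continuous in the $C^k$ topology, with global attractors $\Lambda_\alpha$ and invariant measures $\mu_\alpha$ such that:
\begin{enumerate}[(a)]
\item $\Lambda_\alpha$ is a pseudo-arc of zero area and varies continuously in the Hausdorff metric;
\item $\mu_\alpha$ is weakly mixing and $\supp\mu_\alpha=\Lambda_\alpha$, so $\Psi_\alpha|_{\Lambda_\alpha}$ is transitive;
\item every point of $\Int D\setminus\Lambda_\alpha$ is generic for $\mu_\alpha$, so $\mu_\alpha$ is the only physical measure;
\item $\mu_\alpha$ varies continuously in the weak* topology;
\item the prime ends rotation number of $\Psi_\alpha$ on $\Lambda_\alpha$ is $\alpha$, and $0\in\Lambda_\alpha$ is a fixed point with derivative $R_\alpha$.
\end{enumerate}
\end{thm}

Handel \cite{Ha} realized the pseudo-circle as an attractor of a smooth diffeomorphism. We know of no earlier differentiable example with a transitive pseudo-arc attractor. Among the conclusions of \cite[Theorem~1.6]{CO}, Theorem~\ref{thm:smooth} omits only the conjugacy to $\hat f$, which is impossible, and shadowing, which is impossible for $k\ge2$ (Remark~\ref{rem:shadow}). For $k=\infty$ the set of parameters cannot be enlarged by any irrational number (Remark~\ref{rem:Herman}). We do not know the answer to the following.

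\begin{que}
Can a $C^1$ diffeomorphism of $D$ be transitive and have the shadowing property on a pseudo-arc global attractor?
\end{que}

\subsection{Ideas of the proofs and outline of the paper}

In Section~\ref{sec:BBM} we carry out the BBM construction with maps that preserve null sets. Away from the attractor Brown's limit stabilizes after finitely many steps, so null sets are controlled there and no homeomorphic measures theorem is needed. We then change the coordinate on $I$, continuously in $(f,\nu)$, so that almost every point becomes generic for $\nu$. This step is a parametrized version of Sigmund's concatenation of orbit segments \cite{Sig}. Section~\ref{sec:range} proves Theorem~\ref{thm:range} by trapping orbits between the strands of a horseshoe.

Section~\ref{sec:smooth} uses the method of Anosov and Katok \cite{AK}. From Fayad and Saprykina \cite{FS} we take the idea of reaching every Liouville number through conjugacies of polynomial growth, and the use of twists to obtain weak mixing. Arc-like continua with rotational symmetry go back to Lewis \cite{Lewis}; see \cite{BCO} for the pseudo-arc. What we need in addition is a crooked disc with symmetry of order $q$ whose shape is chosen \emph{before} $q$. Lemma~\ref{lem:crooked} provides it.

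\section{BBM embeddings with Lebesgue reference measure}\label{sec:BBM}

\subsection{General preliminaries}

We write $\rho$ for the uniform distance and $B(A,\eps)$ for the closed $\eps$-neighbourhood of $A$. Probability measures on a compact metric space are compared by
$$d(\mu,\nu):=\sup\Big\{\int\varphi\,d\mu-\int\varphi\,d\nu:\ \varphi\text{ is $1$-Lipschitz}\Big\}.$$
This distance comes from a norm and induces the weak* topology. Intervals are compact and nondegenerate. We use three standard facts; see \cite{Blokh} for the first two and for specification.
\begin{enumerate}[(T1)]
\item If $f\in C(I)$ is transitive, then $f^2$ is mixing on an $f^2$-invariant interval $I_0$. Either $I_0=I$, or $I_0=[0,c]$ and $f$ interchanges $[0,c]$ and $[c,1]$.
\item Let $g$ be mixing on $I_0$, let $L\subset\Int I_0$ be an interval and let $\delta>0$. There is $M$ such that $g^m(J)\supset L$ for all $m\ge M$ and all intervals $J\subset I_0$ with $|J|\ge\delta$.
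\item A mixing interval map has the specification property. Hence each of its invariant measures has a dense set of generic points \cite{Sig}.
\end{enumerate}

\subsection{An embedding that respects null sets}

Let $\mathcal S\subset C(I)$ be the set of surjections.

\begin{prop}\label{prop:embed}
There is a continuous family $\{\Phi_f\}_{f\in\mathcal S}\subset\mathcal H(D)$ with global attractors $\Lambda_f$ and conjugacies $\iota_f\colon\hat I_f\to\Lambda_f$ such that $\Lambda_f$ is continuous in $f$ and $(\iota_f)_*\hat\nu$ is continuous in $(f,\nu)$. Moreover, if $\lambda$-almost every point of $I$ is generic for $\nu$, then almost every point of $D$ is generic for $(\iota_f)_*\hat\nu$.
\end{prop}

\begin{proof}
\emph{Step 1: the unwrapping.} Use elliptic coordinates $z=\frac12(1+\cosh(u+i\theta))$ with $u\ge0$. Then $I=\{u=0\}$, and $(0,\pm\theta)$ is the point $\frac12(1+\cos\theta)$. After an affine change we may take $D=\{u\le10\}$. Put $N=\{u\le5\}$. Call a homeomorphism \emph{nonsingular} if it and its inverse preserve sets of zero area.

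Fix a diffeomorphism $S$, supported in $\Int N$, that sends each $x\in I$ to the point with coordinates $(2+x,0)$. Define a continuous function $a_f$ by $a_f(2+x)=\arccos(2f(x)-1)$ for $x\in I$, letting $a_f$ be affine on $[1,2]$ and on $[3,4]$ and zero outside $[1,4]$. For $0\le\eps\le1/2$ set
\begin{gather*}
W_f(u,\theta)=(u,\theta+a_f(u)),\qquad \Upsilon_\eps(u,\theta)=(\max\{\eps u,2u-10\},\theta),\\
T_{f,\eps}=\Upsilon_\eps\circ W_f\circ S,\qquad T_f=T_{f,0}.
\end{gather*}
These maps depend continuously on $(f,\eps)$. The twist $W_f$ preserves $du\,d\theta$, so $T_{f,\eps}$ is a nonsingular homeomorphism for $\eps>0$. We have $T_f|_I=f$ and $T_{f,\eps}(N)=\{u\le5\eps\}$. Also $T_{f,\eps}=T_f$ on $\{u\ge7\}$. Finally, a point $z=(u,\theta)\notin I$ has exactly one $T_f$-preimage, namely $\Upsilon_0^{-1}(z)=(5+u/2,\theta)$.

\emph{Step 2: Brown's limit.} Start with $G_0=\id$ and $c_0=1$. We choose inductively continuous positive functions $\eps_m\le1/2$ and $c_m\le c_{m-1}/2$ of $f$ so that $G_m:=G_{m-1}\circ T_{f,\eps_m}$ satisfies
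\begin{gather}
\rho(G_m,G_{m-1}\circ T_f)<c_{m-1}/2,\qquad \area G_m(N)<1/m,\label{eq:B1}\\
|G_m(z)-G_m(w)|>2c_m\quad\text{whenever}\quad\max_{0\le j\le m}|T_f^j(z)-T_f^j(w)|\ge1/m.\label{eq:B2}
\end{gather}
The set $G_{m-1}(I)$ is null, and area is upper semicontinuous on compact sets. So \eqref{eq:B1} holds for all small $\eps_m$, locally uniformly in $f$. Since $G_m$ is injective, compactness shows that \eqref{eq:B2} holds for all small $c_m$, locally uniformly in $f$. Partitions of unity then give the required functions.

Let $\hat D_f=\underleftarrow{\lim}(D,T_f)\subset D^{\N_0}$, and for $\hat z=(z_0,z_1,\dots)\in\hat D_f$ put
$$\Theta_f(\hat z)=\lim_{m\to\infty}G_m(z_m).$$
By \eqref{eq:B1} the limit exists and $|\Theta_f(\hat z)-G_m(z_m)|\le c_m\le2^{-m}$. Hence $\Theta_f(\hat z)$ is continuous in $(f,\hat z)$. The map $\Theta_f$ is onto $D$, being a uniform limit of surjections, and it is injective by \eqref{eq:B2}. The bijection $(f,\hat z)\mapsto(f,\Theta_f(\hat z))$ has compact domain over each compact subset of $\mathcal S$, so it is a homeomorphism. Therefore $\Phi_f:=\Theta_f\circ\hat T_f\circ\Theta_f^{-1}$ depends continuously on $f$. Put $\iota_f=\Theta_f|_{\hat I_f}$ and $\Lambda_f=\iota_f(\hat I_f)$.

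The threads with $z_0\in\partial D$ are constant and correspond to $\partial D$. Every compact subset of $\Int D$ is mapped into $I$ by an iterate of $T_f$. Thus $\Lambda_f$ is the global attractor. The projections of $\hat I_f$ and $\hat\nu$ to the first $m+1$ coordinates are the images of $I$ and $\nu$ under $(f^m,\dots,f,\id)$. So $\hat I_f$ and $\hat\nu$ vary continuously, and hence so do their images under $\Theta_f$.

\emph{Step 3: null sets.} The compact sets $G_m(N)$ decrease and contain $\Lambda_f$, so $\Lambda_f$ has zero area by \eqref{eq:B1}.

Suppose that almost every point of $I$ is generic for $\nu$. Let $Z$ be the set of points of $\Int D\setminus I$ that are not generic for $\nu$ under $T_f$. For $z\in N$ we have $T_f(z)=\frac12(1+\cos\theta)$, where $\theta$ is the angle of $W_f(S(z))$. As $W_f\circ S$ is nonsingular, $Z\cap N$ is null. The other interior points reach $N$ by iterating the diffeomorphism $\Upsilon_0\colon D\setminus N\to D\setminus I$, so $Z$ is null.

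Take a thread $\hat z\notin\hat I_f$ with $z_0\notin\partial D$, and choose $n$ with $z_n\notin I$. If $z_n\notin Z$, then $\hat z$ is generic for $\hat\nu$ (cf.\ \cite{KRS}). Indeed, a continuous function of the first $m+1$ coordinates of $\hat T_f^{\,t}(\hat z)$ is, for $t\ge m$, a continuous function of $T_f^{t-m}(z_0)$. Next, $z_m\in\{u\ge7\}$ for all $m\ge n+2$, so $G_m(z_m)=G_{m-1}(z_{m-1})$ for these $m$. Hence $\Theta_f(\hat z)=G_{n+1}(\Upsilon_0^{-1}(z_n))$. All non-generic points of $\Phi_f$ therefore lie in
$$\Lambda_f\cup\partial D\cup\bigcup_{n\ge0}G_{n+1}(\Upsilon_0^{-1}(Z)),$$
which has zero area.
\end{proof}

\begin{rem}\label{rem:tent}
For core tent maps of slope in $(1,2]$, almost every point is generic for the absolutely continuous invariant measure, and this measure depends continuously on the slope (see \cite{BdCH2}). Proposition~\ref{prop:embed} thus gives a statistically stable family of tent attractors whose physical measures have basins of full area.
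\end{rem}

\subsection{A continuous choice of generic points}

For $p=(f,\nu)\in\cP$ let
$$e_n(x):=d\Big(\frac1n\sum_{i<n}\delta_{f^i(x)},\nu\Big)\le1,$$
so that $(n+m)e_{n+m}(x)\le ne_n(x)+me_m(f^n(x))$. For intervals $J$ and $K$, write $J\xrightarrow{n}K$ if $K$ lies in the interior, taken in $\R$, of $f^n(J)$. In that case some subinterval of $J$ is mapped by $f^n$ exactly onto $K$.

\begin{defn}
A pair $(K,\ell)$ is an \emph{$\eps$-loop} for $p$ if $e_\ell<\eps$ on $K$ and there are disjoint intervals $K^0,K^1\subset K$ with $K^0\xrightarrow{\ell}K$ and $K^1\xrightarrow{\ell}K$. A quadruple $(J,n,K,\ell)$ is \emph{$\eps$-admissible} for $p$ if $(K,\ell)$ is an $\eps$-loop, $J\xrightarrow{n}K$, $e_n<\eps$ on $J$, and $\ell<\eps n$.
\end{defn}

Both conditions are open in $p$.

\begin{lem}\label{lem:loop}
For every $p\in\cP$ and $\eps>0$ there is an $\eps$-loop $(K,\ell)$ such that every interval $J$ satisfies $J\xrightarrow{s}K$ for some $s\ge1$.
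\end{lem}

\begin{proof}
Let $g=f^2|_{I_0}$ as in (T1). We have $\nu=\frac12(\nu_0+f_*\nu_0)$ for a $g$-invariant probability $\nu_0$: take $\nu_0=\nu$ if $I_0=I$, and $\nu_0=2\nu|_{[0,c)}+\nu(\{c\})\delta_c$ otherwise. By (T3), some $x\in\Int I_0$ is generic for $(g,\nu_0)$, and hence for $(f,\nu)$.

Choose $\delta<\eps/2$ so that $L=[x-2\delta,x+2\delta]\subset\Int I_0$ and so that $|y-y'|\le\delta$ implies $|f(y)-f(y')|<\eps/2$. Take $M$ from (T2) for $L$ and $\delta/3$. Let $K$ be the component containing $x$ of
$$\{y\in I_0:\ |g^i(y)-g^i(x)|\le\delta\text{ for }0\le i\le n\},$$
and put $\ell=2(n+M)$. At an endpoint of $K$ one of these inequalities is an equality, so $|g^i(K)|\ge\delta$ for some $i\le n$. Thus $K$ contains two disjoint intervals whose $g^i$-images have length $\delta/3$. Their $f^\ell$-images contain $L$, and $K\subset\Int L$. On $K$ we have $e_\ell\le e_{2n}(x)+\eps/2+M/n$, which is less than $\eps$ for large $n$. The last claim follows from (T2), since $J$ or $f(J)$ contains a subinterval of $I_0$.
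\end{proof}

\begin{lem}\label{lem:extend}
Let $(J,n,K,\ell)$ be $\eps$-admissible for $p$. Then there are $\frac\eps2$-admissible quadruples $(J^0,n',K',\ell')$ and $(J^1,n',K',\ell')$ with $n'>n$ such that $J^0$ and $J^1$ are disjoint subintervals of $J$ of length less than $\eps/2$, and $e_t<2\eps$ on $J^0\cup J^1$ for all $n\le t\le n'$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:loop}, take an $\frac\eps4$-loop $(K',\ell')$ and $s$ with $K\xrightarrow{s}K'$. For each $a\in\N$, running through the loop $K$ in all possible ways gives $2^a$ disjoint subintervals of $J$. Each is mapped into $K$ at the times $n,n+\ell,\dots,n+a\ell$, and onto $K$ at the last of these. Fix $a$ so large that two of them are shorter than $\eps/2$ and $s+\ell'<\eps(n+a\ell)$.

Given $b\in\N$, choose in these two intervals subintervals $J^0,J^1$ that are mapped into $K'$ at the times $n+a\ell+s+i\ell'$ for $0\le i<b$, and onto $K'$ at the last of these. Put $n'=n+a\ell+s+b\ell'$. Then $J^0,J^1\xrightarrow{n'}K'$. For large $b$ we also have $\ell'<\eps n'/2$ and $e_{n'}<\eps/2$ on $J^0\cup J^1$.

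Let $n\le t\le n'$. Split the first $t$ iterates of a point of $J^0\cup J^1$ into the initial $n$ iterates, complete loops, and the remaining iterates. The last group has at most $\ell$ elements if $t\le n+a\ell$, and at most $s+\ell'$ otherwise. In both cases this is less than $\eps t$, so $e_t<2\eps$.
\end{proof}

\begin{prop}\label{prop:select}
There is a continuous family $\{m_p\}_{p\in\cP}$ of non-atomic probability measures with support $I$ such that, for $p=(f,\nu)$, $m_p$-almost every point is generic for $\nu$ under $f$.
\end{prop}

\begin{proof}
We construct a countable forest. Each vertex $v$ of generation $j\ge0$ carries a continuous weight $w_v\colon\cP\to[0,1]$ and a quadruple $(J_v,n_v,K_v,\ell_v)$ that is $2^{1-j}$-admissible for every $p$ with $w_v(p)>0$. The weights in each generation sum to $1$.

Enumerate the intervals with rational endpoints as $L_1,L_2,\dots$. By Lemma~\ref{lem:loop}, for each $i$ and each $p$ there is a $2$-admissible quadruple with first entry $L_i$. By openness there is a countable partition of unity on $\cP$ such that one such quadruple works wherever a given member is positive. Multiply its members by $2^{-i}$. Doing this for all $i$ defines generation $0$.

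Suppose $v$ has been defined. The conclusion of Lemma~\ref{lem:extend} is open in $p$. So there is a countable partition of unity $\{\varphi_i\}$ on the open set $\{w_v>0\}$ such that, for each $i$, one pair of quadruples satisfies that conclusion throughout $\{\varphi_i>0\}$. These pairs are the children of $v$. Both members of the $i$-th pair receive the weight $w_v\varphi_i/2$, extended by zero. This weight is continuous on $\cP$ because it is bounded by $w_v$.

Fix $p$ and choose a random branch $v_0,v_1,\dots$ that passes through each vertex $v$ with probability $w_v(p)$. The intervals $J_{v_j}$ shrink to a point $x$, and we let $m_p$ be the law of $x$. Almost surely $e_t(x)<2^{2-j}$ for all $j$ and all $n_{v_j}\le t\le n_{v_{j+1}}$, so $x$ is generic for $\nu$. Since $m_p(L_i)\ge2^{-i}$, the support is $I$. Children come in pairs with equal weights and disjoint intervals. Hence a given point lies in $J_{v_j}$ with probability at most $2^{-j}$, and $m_p$ has no atoms.

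Finally, let $x_v$ be the midpoint of $J_v$. For $j\ge1$, the measure $m_p$ is within $2^{1-j}$ of $\sum_vw_v(p)\delta_{x_v}$, where $v$ runs over generation $j$. This sum is continuous in $p$, because the weights are continuous, non-negative and have sum $1$. So $m_p$ is continuous in $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g_p(x)=m_p([0,x])$. This is a homeomorphism of $I$ that sends $m_p$ to $\lambda$. Weak* convergence to a non-atomic measure implies uniform convergence of distribution functions. So $g_p$, and with it $g_p^{-1}$, depends continuously on $p$. The pair $f_p=g_p\circ f\circ g_p^{-1}$, $\nu_p=(g_p)_*\nu$ is then continuous in $p$, and $\lambda$-almost every point is generic for $\nu_p$ under $f_p$. Take $\Phi_p=\Phi_{f_p}$ from Proposition~\ref{prop:embed} and $\iota_p(x_0,x_1,\dots)=\iota_{f_p}(g_p(x_0),g_p(x_1),\dots)$.
\end{proof}

\section{Non-transitive bonding maps}\label{sec:range}

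Maps in $C_\lambda(I)$ have dense periodic points. We use the following consequence of the structure theorem of Barge and Martin \cite{BM2} (see also \cite{BT}): if $f$ has dense periodic points and $f^2\ne\id$, then there is an interval $J=f^2(J)$ on which $f^2$ is mixing. The only maps in $C_\lambda(I)$ with $f^2=\id$ are $\id$ and $1-\id$.

\begin{proof}[Proof of Theorem~\ref{thm:range}]
(b)$\Rightarrow$(a). For transitive $f$ apply Theorem~\ref{thm:main}. For the two involutions, use the elliptic coordinates of Proposition~\ref{prop:embed}. Replace $\theta$ by an angle $s\in\T$, through an odd homeomorphism, so that $(0,s)$ is the point $1-2\|s\|$ of $I$. Let
$$\Phi(u,s)=(\psi(u),s+\sqrt u+c),$$
with $c=0$ for $\id$ and $c=1/2$ for $1-\id$. Here $\psi$ is a homeomorphism of $[0,10]$ with $\psi(u)<u$ on $(0,10)$ and $\psi(u)=u/(1+u)$ for $u\le1$. Then $I$ is the global attractor and $\Phi|_I=f$. Along any orbit in $\Int D\setminus I$ we have $s_n=nc+2\sqrt n+\mathrm{const}+o(1)$, which is equidistributed in $\T$. So all these orbits are generic for $\lambda$.

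(a)$\Rightarrow$(b). Suppose that $f$ is not transitive and $f^2\ne\id$, and take $J$ as above. Then $J\cup f(J)\ne I$, since otherwise $f$ would have a dense orbit. Identify the attractor $\Lambda$ with $\hat I_f$, and extend the projection $\hat x\mapsto x_0$ to a continuous map $\varphi\colon D\to I$. We show that $\hat\lambda$ has no generic point at all. Its support is $\Lambda$. So it suffices to find a set $Z$ whose interior meets $\Lambda$ and such that $\varphi(\omega(z))\subset J\cup f(J)$ for all $z\in Z$.

\emph{Step 1: the trap.} Choose $[a,b]\subset\Int J$, two disjoint intervals $A^1<A^2$ in $(a,b)$, and a point $c$ strictly between them. Let $W_0\subset\Int D$ be a closed disc with $\Lambda\subset\Int W_0$. For a large even $N$ we have $\Phi^N(W_0)\subset W_0$, and by (T2) both $f^N(A^i)$ contain $[a-\delta,b+\delta]$ for some $\delta>0$. For large $n$ the disc $W=\Phi^n(W_0)$ satisfies $\Phi^N(W)\subset W$ and $|\varphi\circ\Phi^N-f^N\circ\varphi|<\delta$ on $W$. Put
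$$E=\{z\in W:\varphi(\Phi^{jN}(z))\in A^1\cup A^2\text{ for all }j\ge0\},\qquad\Lambda_0=\Lambda\cap\varphi^{-1}(J).$$
Every path in $W$ whose $\varphi$-image contains $A^1$ or $A^2$ meets $E$. Indeed, it has a subpath with $\varphi$-image exactly $A^i$. The image of this subpath under $\Phi^N$ is a path in $W$ whose $\varphi$-image contains $[a,b]$. Repeating, we obtain nested subpaths whose intersection lies in $E$.

Let $Y=E\cup\Lambda_0$, and let $Z$ be the union of $Y$ and the bounded components of $\R^2\setminus Y$. Both sets are compact and forward invariant under $\Phi^N$, and $\bigcap_j\Phi^{jN}(Y)\subset\Lambda_0$. The continuum $\Lambda$ is a nested intersection of discs and has empty interior, so $\R^2\setminus\Lambda_0$ is connected. Any point of $D\setminus\Lambda_0$ is thus joined to $\partial D$ by a path that misses $\Phi^{jN}(Y)$ for large $j$. Hence $\bigcap_j\Phi^{jN}(Z)\subset\Lambda_0$, and $\varphi(\omega(z))\subset J\cup f(J)$ for $z\in Z$.

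\emph{Step 2: the interior of $Z$ meets $\Lambda$.} Given $(i_j)\in\{1,2\}^{\N}$, choose intervals $L_0=[a,b]$ and $L_j\subset A^{i_j}$ with $f^N(L_j)=L_{j-1}$. The threads with $x_{jN}\in L_j$ for all $j$ form a continuum in $\Lambda_0$ that $\varphi$ maps onto $[a,b]$. Different sequences give disjoint continua. By compactness we can pick three of them, $K_1,K_2,K_3$, that all meet the interiors of two small round discs $P,Q\subset W$, where $\varphi<\min A^1$ on $P$ and $\varphi>\max A^2$ on $Q$.

For large $n$ choose disjoint polygonal arcs $\gamma_{i,n}\subset B(K_i,1/n)$, $i=1,2,3$, from $P$ to $Q$, meeting $P\cup Q$ only at their endpoints. Choose $x_{i,n}\in\gamma_{i,n}$ with $\varphi(x_{i,n})=c$. Passing to a subsequence, $x_{i,n}\to x_i\in K_i$.

For $\{i,j,l\}=\{1,2,3\}$ let $S_i=P\cup Q\cup K_j\cup K_l$. Suppose each $x_i$ could be joined to infinity in $\R^2\setminus S_i$. Then, for large $n$, each $x_{i,n}$ could be joined to infinity avoiding $P\cup Q\cup\gamma_{j,n}\cup\gamma_{l,n}$. This contradicts the theta-curve theorem. So some $x_i$ lies in a bounded component $U$ of $\R^2\setminus S_i$, and $\overline U\subset W$.

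Let $y\in U$ be such that $\varphi(y)$ is strictly between $A^1$ and $A^2$. A path from $y$ to infinity stays in $W$ until it first hits $S_i$. Either it hits $K_j\cup K_l\subset\Lambda_0$, or it hits $P\cup Q$ and has met $E$ on the way. Hence $y\in Z$, and so $x_i\in\Lambda\cap\Int Z$.
\end{proof}

\section{A smooth family of pseudo-arc attractors}\label{sec:smooth}

\subsection{Preliminaries on crookedness and on conjugacies}

From now on $(r,\theta)$, with $\theta\in\T$, are polar coordinates on $D$. We write $D_s=\{r\le s\}$, and $\lambda_s$ is the uniform probability measure on $\partial D_s$.

\begin{defn}
A continuous map $t$ from $X$ to a metric space is \emph{$\delta$-nested} if, for any two intersecting continua $A,A'\subset X$, one of $t(A)$ and $t(A')$ lies in the closed $\delta$-neighbourhood of the other. A plane continuum is \emph{$\eps$-thin} if its area is less than $\eps$, its inclusion into the plane is $\eps$-nested, and it has a continuous map to $\R$ with fibres of diameter less than $\eps$.
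\end{defn}

A nondegenerate continuum that is contained in $\eps$-thin continua for every $\eps>0$ has zero area and is arc-like. Of any two of its intersecting subcontinua, one contains the other. So it is a pseudo-arc by \cite{Bing}.

Recall that an interval map $w$ is \emph{$\delta$-crooked} if between any two points $x$ and $y$ there are points $x'$ and then $y'$, in the order from $x$ to $y$, with $|w(x')-w(y)|<\delta$ and $|w(y')-w(x)|<\delta$. For every $\delta>0$ there are $\delta$-crooked maps of $I$ fixing $0$ and $1$ (\cite{LM}, see also \cite[Section~2]{CO}).

Such a map is $\delta$-nested. Otherwise there are intersecting intervals $J,J'$ and points $x\in J$, $y\in J'$ with $w(x)<\min w(J')-\delta$ and $w(y)>\max w(J)+\delta$. Then $x'\notin J$, so $x'\in J'$ and hence $y'\in J'$, which contradicts $|w(y')-w(x)|<\delta$. Note also that a map uniformly within $\eta$ of a $\delta$-nested map is $(\delta+2\eta)$-nested.

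Let $\mathcal G$ be the group of $C^\infty$ diffeomorphisms of $D$ of the form
$$g(r,\theta)=(r+a(r,\theta),\theta+b(r,\theta)),$$
where the real functions $a,b$ have compact support in $(0,1)\times\T$. We call $g$ a \emph{twist} if $a=0$ and $b$ depends only on $r$, and a \emph{slide} if $b=0$. The graph $r=w_0(\theta)$ of a smooth function with values in $(0,1)$ can be moved to any other such graph $r=w_1(\theta)$ by a slide. To do so, take the time-one map of $(w_1-w_0)(\theta)\chi(r)\partial_r$ for a suitable cut-off $\chi$. For $q\in\N$ put
$$g_q(r,\theta)=\big(r+a(r,q\theta),\ \theta+\tfrac1qb(r,q\theta)\big).$$
This is a lift of $g$ under $(r,\theta)\mapsto(r,q\theta)$. It commutes with $R_{1/q}$, and $g\mapsto g_q$ is a homomorphism.

\begin{lem}\label{lem:conj}
Let $\tau$ be a twist, $g\in\mathcal G$, and $h=\tau\circ g_q$.
\begin{enumerate}[(i)]
\item If $\alpha\in A_k$, then $h R_\alpha h^{-1}\to R_\alpha$ in the $C^k$ topology along some sequence $q\to\infty$.
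\item If $g_*\lambda_s(\{r>1-2\kappa\})\ge1-\kappa$, then $d(h_*\lambda_s,\lambda_1)\le3\kappa+2\pi/q$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $g_qR_\alpha g_q^{-1}R_{-\alpha}=(gR_{q\alpha}g^{-1}R_{-q\alpha})_q$. The map $gR_tg^{-1}R_{-t}$ is supported in a fixed compact annulus, depends smoothly on $t\in\T$, and is the identity for $t=0$. So its functions $a,b$ have $C^j$ norm $O(\|t\|)$ for each finite $j$. The $C^j$ distance from $g_qR_\alpha g_q^{-1}R_{-\alpha}$ to the identity is therefore $O(q^j\|q\alpha\|)$. Along a suitable sequence this tends to zero for all finite $j\le k$. It remains to conjugate by $\tau$, which is independent of $q$ and commutes with $R_\alpha$.

(ii) The measures $h_*\lambda_s$ and $g_*\lambda_s$ give the same distribution to $r$. So pushing $h_*\lambda_s$ radially to $\partial D$ moves it by at most $3\kappa$. The resulting measure is $R_{1/q}$-invariant, and hence within $2\pi/q$ of $\lambda_1$.
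\end{proof}

\subsection{Two building blocks}

\begin{lem}\label{lem:crooked}
For every $\eps>0$ there are a twist $\tau$ and $g\in\mathcal G$ such that, for all large $q$, the map $h=\tau\circ g_q$ has the following properties:
\begin{enumerate}[(i)]
\item $d(h_*\lambda_s,\lambda_1)<\eps$ for all $s\in[1/2,1]$;
\item $h(D_{1/2})$ is $\eps$-thin, and its boundary is $\eps$-dense in $D$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $0<\kappa<\min\{1,\eps\}/100$.

\emph{Step 1: one crooked finger.} Let $w_0\colon[1/4,3/4]\to[\kappa/2,1-\kappa]$ be the increasing affine bijection. By approximating a rescaled crooked map we find a smooth $\kappa^2$-nested map $w$ between the same intervals. We may assume that $w=w_0$ near the endpoints and that $w$ sends interior points to interior points. Extend $w$ by constants to $[0,1]$, and consider the open set
$$O=\{r<\kappa\}\cup\{0<\theta<1,\ |r-w(\theta)|<\kappa^2\}.$$

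A twist moves the segment $[\kappa/2,1-\kappa]\times\{0\}$ onto the graph of $w_0$. A slide supported in $\{\kappa/2<r<1-\kappa\}$ then moves it onto the graph of $w|_{[1/4,3/4]}$. Let $g^1$ be their composition. Let $g^2$ be a slide with $g^2(D_{1/2})=\{r\le\beta(\theta)\}$. Here $\kappa/2\le\beta\le1-\kappa$, $\beta(0)=1-\kappa$, and $\beta=\kappa/2$ outside a short arc around $0$. If this arc is short enough, then
$$Y:=g^1g^2(D_{1/2})\subset O.$$

The map $g^1g^2$ sends $[1/2,1]\times\{0\}$ into $\{r\ge1-\kappa\}$. So it sends $[1/2,1]\times V$ into $\{r>1-2\kappa\}$ for some arc $V$ around $0$. It is the identity on $\{r\ge1-\eta\}$ for some $\eta<\kappa$. Choose $g^3\in\mathcal G$ that preserves $r$ and, for each $s\in[1/2,1-\eta]$, moves all but $\kappa$ of the mass of $\lambda_s$ into $\{s\}\times V$. Put $g=g^1g^2g^3$. Then $g(D_{1/2})=Y$, and the hypothesis of Lemma~\ref{lem:conj}(ii) holds for all $s\in[1/2,1]$. This gives (i) for large $q$, for any twist $\tau$.

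\emph{Step 2: winding $q$ fingers along one spiral.} Let $\tau$ be a twist with $\tau(r,\theta)=(r,\theta+r/\kappa)$ for $\kappa\le r\le1-\kappa/2$. Let $q\ge1/\kappa$ and
$$Y_q:=g_q(D_{1/2})=\{(r,\theta):(r,q\theta)\in Y\}.$$
Then $\area\tau(Y_q)=\area Y\le5\pi\kappa^2<\eps$. The boundary of $\tau(Y_q)$ is connected and $R_{1/q}$-invariant, and it meets both $\{r\le\kappa\}$ and $\{r\ge1-\kappa\}$. So it is $\eps$-dense in $D$ for large $q$.

Every point of $Y_q$ with $r\ge\kappa$ has $r\le1-\kappa/2$ and lies in one of the sectors $j/q<\theta<(j+1)/q$, $0\le j<q$. We take this representative of $\theta$ and define a continuous map $t\colon Y_q\to[2\kappa,2]$ by
$$t=\max\{r+\kappa\theta,2\kappa\}\ \text{ for }r\ge\kappa,\qquad t=2\kappa\ \text{ for }r\le\kappa.$$
The spiral $\Gamma(t)=te^{2\pi it/\kappa}$ is $(13/\kappa)$-Lipschitz on $[0,2]$. For $z=(r,\theta)\in Y_q$ with $r\ge\kappa$ we have $\tau(z)=re^{2\pi i(r+\kappa\theta)/\kappa}$. If $t(z)=2\kappa$, then $\tau(z)$ and $\Gamma(t(z))$ both lie in $D_{2\kappa}$. In all cases
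\begin{equation}\label{eq:spiral}
|\tau(z)-\Gamma(t(z))|\le4\kappa\qquad(z\in Y_q).
\end{equation}
In particular, the fibres of $t\circ\tau^{-1}$ have diameter at most $8\kappa$.

\emph{Step 3: $t$ is $5\kappa^2$-nested.} Let $A,A'\subset Y_q$ be intersecting continua. There are three cases.

Suppose both lie in $\{r\ge\kappa\}$. Then both lie in a single sector $j/q<\theta<(j+1)/q$. There $t$ differs by at most $2\kappa^2$ from the function $\max\{w(q\theta-j)+\kappa j/q,2\kappa\}$, which is $\kappa^2$-nested. This gives the claim.

Suppose both meet $\{r\le\kappa\}$. Then $t(A)$ and $t(A')$ are intervals with left endpoint $2\kappa$, so one contains the other.

Finally, suppose that $A$ meets $\{r\le\kappa\}$ and $A'\subset\{r>\kappa\}$. Let $A''$ be a component of $A\cap\{r\ge\kappa\}$ that meets $A'$. By the boundary bumping theorem it meets $\{r=\kappa\}$, so $2\kappa\in t(A'')$. Apply the first case to $A''$ and $A'$. If $t(A')\subset B(t(A''),5\kappa^2)$, we are done. Otherwise $t(A')$ has its left endpoint within $5\kappa^2$ of $2\kappa=\min t(A)$, and the claim follows by comparing right endpoints.

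By \eqref{eq:spiral}, the inclusion of $\tau(Y_q)$ is therefore $\delta$-nested with $\delta=8\kappa+5\kappa^2\cdot13/\kappa=73\kappa<\eps$.
\end{proof}

\begin{lem}\label{lem:mix}
For every $\eps>0$ there are a twist $\tau$ and $g\in\mathcal G$ such that, for all large $q$, the map $h=\tau\circ g_q$ satisfies (i) of Lemma~\ref{lem:crooked} and
$$d\big((h,h\circ R_{1/(2q)})_*\lambda_{1/2},\ \lambda_1\times\lambda_1\big)<\eps.$$
\end{lem}

\begin{proof}
Fix a small $\kappa>0$. Let $g$ be a slide with $g(1/2,\theta)=(1-\kappa+\frac\kappa2\cos2\pi\theta,\theta)$. Let $\tau$ be a twist with $\tau(r,\theta)=(r,\theta+Kr)$ for $1-2\kappa\le r\le1-\kappa/2$. Since $g$ maps $\{r\ge1/2\}$ into $\{r>1-2\kappa\}$, property (i) follows from Lemma~\ref{lem:conj}(ii).

The points $h(1/2,\theta)$ and $h(1/2,\theta+\frac1{2q})$ are within $2\kappa$ of $\partial D$. Let $\sigma$ be the joint distribution of their angles on $\T^2$. It is invariant under translation by $(1/q,1/q)$, so its Fourier coefficient $\hat\sigma(j,l)$ vanishes when $0<|j+l|<q$. The two angles differ by $\frac1{2q}-K\kappa\cos2\pi q\theta$. Hence, for $l\ne0$,
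$$|\hat\sigma(-l,l)|=\Big|\int_0^1e^{2\pi ilK\kappa\cos2\pi x}\,dx\Big|.$$
This is independent of $q$ and tends to zero as $K\to\infty$. So for a large fixed $K$ and all large $q$, the measure $\sigma$ is as close to Haar measure as we wish.
\end{proof}

\subsection{Main construction}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Fix a complete metric $d_k$ inducing the $C^k$ topology on $\Diff^k(D)$, and let $r_n=2^{-n}$. The space $A_k$ is separable and zero-dimensional, so each of its open covers is refined by a partition into open sets. Consequently, a choice that is possible at each $\alpha$ and stays valid for nearby parameters can be made locally constant in $\alpha$. We mostly omit $\alpha$ from the notation.

\emph{Step 1: the induction.} We construct $H_n\in\mathcal G$ and $\eta_n>0$, both locally constant in $\alpha$, starting from $H_0=\id$ and $\eta_0=1/2$. Write
$$F_n=H_nR_\alpha H_n^{-1},\qquad\mu_n=(H_n)_*\lambda_{r_n},\qquad K_n=H_n(D_{r_n}).$$
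We take $H_{n+1}=H_n\circ h^{(n)}$, where $h^{(n)}(z)=r_nh(z/r_n)$ on $D_{r_n}$ and $h^{(n)}=\id$ elsewhere. The map $h$ comes from Lemma~\ref{lem:crooked} for even $n$ and from Lemma~\ref{lem:mix} for odd $n$. We require $\eta_{n+1}\le\eta_n/2$ and the following.
\begin{enumerate}[(C1)]
\item $d_k(F_{n+1},F_n)<\eta_n/2$, and $d((H_{n+1})_*\lambda_s,\mu_n)<\eta_n/2$ for all $s\in[r_{n+1},r_n]$.
\item If $n$ is even, then $K_{n+1}$ is $\eta_n$-thin. Moreover, every probability $\mu$ with $d(\mu,\mu_{n+1})\le\eta_{n+1}$ satisfies $\mu(B(z,2\eta_n))>0$ for all $z\in K_{n+1}$.
\item If $n$ is odd, there is $m_n\in\N$ such that $d((\id,F^{m_n})_*\mu,\mu\times\mu)<\eta_n$ whenever $d_k(F,F_{n+1})\le\eta_{n+1}$ and $d(\mu,\mu_{n+1})\le\eta_{n+1}$.
\end{enumerate}

Fix $\alpha$ and suppose that $H_n$ and $\eta_n$ are given. Apply the relevant lemma with $\eps$ much smaller than $\eta_n$, in terms of the Lipschitz constant of $H_n$. Then choose $q$ large along the sequence of Lemma~\ref{lem:conj}(i). This gives (C1).

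For even $n$, the disc $K_{n+1}$ is $\eta_n$-thin, and $\supp\mu_{n+1}=\partial K_{n+1}$ is $\eta_n$-dense in it. So $\int\max\{2\eta_n-|z-y|,0\}\,d\mu_{n+1}(y)$ has a positive minimum over $z\in K_{n+1}$. Any $\eta_{n+1}$ below this minimum gives (C2).

For odd $n$, choose $m_n$ with $m_n\alpha$ very close to $1/(2q)$ in $\T$. By Lemma~\ref{lem:mix}, both $(\id,F_{n+1}^{m_n})_*\mu_{n+1}$ and $\mu_{n+1}\times\mu_{n+1}$ are close to $\mu_n\times\mu_n$. So the inequality in (C3) holds at $(F_{n+1},\mu_{n+1})$. By continuity it holds within distance $2\eta_{n+1}$ of this pair if $\eta_{n+1}$ is small.

With $h$, $m_n$ and $\eta_{n+1}$ kept fixed, all these conditions persist for nearby $\alpha$. This completes the induction.

\emph{Step 2: the limit.} By (C1), $F_n\to F$ and $\mu_n\to\mu$, with
$$d_k(F,F_n)\le\eta_n,\qquad d(\mu,\mu_n)\le\eta_n\le2^{-n-1}.$$
The convergence is uniform in $\alpha$, so $F$ and $\mu$ depend continuously on $\alpha$. Also $F_*\mu=\mu$.

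We have $K_{n+1}\subset\Int K_n$, and $H_m(D_{r_n})=K_n$ for $m\ge n$. Hence $F(K_n)=K_n$, and $\Lambda:=\bigcap_nK_n$ is an $F$-invariant continuum that carries $\mu$ and contains $0$. Every Dirac measure is at distance at least $1$ from $\mu_0=\lambda_1$, so $\Lambda$ is nondegenerate. By (C2), $\Lambda$ is a pseudo-arc of zero area and $\supp\mu=\Lambda$.

The set $\Lambda$ is upper semicontinuous in $\alpha$ because each $K_n$ is locally constant. It is lower semicontinuous because it is the support of $\mu$. So it is continuous in the Hausdorff metric.

By (C3), along odd $n$,
$$\int (u\circ F^{m_n})\,\overline v\,d\mu\longrightarrow\int u\,d\mu\int\overline v\,d\mu$$
for continuous $u,v$, and hence for all $u,v\in L^2(\mu)$. Taking $u=v$ shows that every eigenfunction of mean zero vanishes. So $\mu$ is weakly mixing for $F$.

The maps $H_m$, $m\ge n$, agree on $\{r\ge r_n\}$. They define a $C^\infty$ diffeomorphism $H\colon D\setminus\{0\}\to D\setminus\Lambda$ with $FH=HR_\alpha$. By (C1),
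\begin{equation}\label{eq:circles}
d(H_*\lambda_s,\mu)<2\eta_n\qquad\text{for }s\in[r_{n+1},r_n].
\end{equation}

\emph{Step 3: making $\Lambda$ attract.} We use the unique ergodicity of $R_\alpha$ on circles and the uniform continuity of $H$ on compact annuli. They give $L_n\in\N$ and $0<\beta_n<r_{n+2}$, locally constant in $\alpha$, such that
\begin{equation}\label{eq:blocks}
d\Big(\frac1{L_n}\sum_{j<L_n}\delta_{H(s_j,\theta+j\alpha)},\ H_*\lambda_s\Big)<\eta_n
\end{equation}
whenever $s\in[r_{n+1},r_n]$, $\theta\in\T$ and all $s_j\in[s-\beta_n,s]$.

For $n\ge0$ fix a smooth function $0\le\chi_n\le1$ that is positive exactly on $(r_{n+2},r_n)$. The vector field $X_n=(H_{n+2})_*(-\chi_n(r)\partial_r)$ is smooth on $D$ and vanishes near $\Lambda$. Choose $c_n>0$ so small that $c_n\|X_n\|_{C^n}\le2^{-n}$ and that $v=\sum_nc_n\chi_n$ satisfies, for all $n$,
\begin{equation}\label{eq:speed}
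v\le\frac{\beta_n}{L_n}\ \text{ on }[r_{n+2},r_n],\qquad v\le\frac{r_{n+1}}{(n+1)L_{n+1}}\ \text{ on }[r_{n+1},r_n].
\end{equation}
Each $c_n$ is subject to finitely many locally constant bounds, so it can be taken locally constant in $\alpha$. Then $X=\sum_nc_nX_n$ is a $C^\infty$ vector field that vanishes on $\Lambda\cup\partial D$ and depends continuously on $\alpha$ in the $C^\infty$ topology. Let $\phi$ be its time-one map, and define
$$\Psi=F\circ\phi.$$
This is a continuous family of $C^k$ diffeomorphisms. We have $\Psi=F$ on $\Lambda$, and
$$\Psi(H(r,\theta))=H(\psi(r),\theta+\alpha),$$
where $\psi$ is the time-one map of $\dot r=-v(r)$. As $v>0$ on $(0,1)$, every compact subset of $\Int D$ eventually enters each $K_n$ and stays there. So $\Lambda$ is the global attractor. This proves (a), (b) and (d).

\emph{Step 4: generic points.} Let $z=H(s,\theta)$ with $0<s<1$. Cut its forward orbit into consecutive blocks, giving a block the length $L_n$ if the coordinate $r$ of its first point is in $(r_{n+1},r_n]$. The index $n$ tends to infinity along the orbit.

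By the first bound in \eqref{eq:speed}, $r$ decreases by at most $\beta_n$ during such a block. By \eqref{eq:circles} and \eqref{eq:blocks}, the empirical measure of the block is then within $3\eta_n$ of $\mu$. For large $n$ the orbit has already crossed $[r_n,r_{n-1}]$ when the block begins. By the second bound in \eqref{eq:speed}, this took time at least $nL_n$. An incomplete last block is therefore negligible, and the empirical measures of $z$ converge to $\mu$. This proves (c).

\emph{Step 5: rotation numbers.} Each $F_n$ equals $R_\alpha$ near $0$, and each $X_n$ vanishes near $0$. So $\Psi(0)=0$, and the derivative of $\Psi$ at $0$ is $R_\alpha$.

Adding the circle of prime ends to $D\setminus\Lambda$ gives a closed annulus $\mathbb A$, to which $F$ and $\Psi$ extend (see \cite{Mather}). Lift $F$ to the universal cover of $\mathbb A$ in accordance with $FH=HR_\alpha$, for a real representative of $\alpha$. Let $\Delta\colon\mathbb A\to\R$ be the angular displacement of this lift, a continuous function. On each invariant circle $H(\partial D_s)$, the lifted angle of $\mathbb A$ differs from the lifted coordinate $\theta$ by a bounded amount. Hence $\int\Delta\,d(H_*\lambda_s)=\alpha$. As $s\to0$, these measures accumulate in $\mathbb A$ on an invariant measure carried by the circle of prime ends. So the rotation number of $F$ on that circle is $\alpha$.

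The pseudo-arc has no cut points, so each accessible point of $\Lambda$ determines exactly one prime end. These prime ends are dense. Since $\Psi=F$ on $\Lambda$, the two maps agree on the circle of prime ends. This proves (e).
\end{proof}

\subsection{Sharpness}

\begin{rem}\label{rem:shadow}
Let $\Psi$ be a $C^2$ diffeomorphism of $D$ whose global attractor $\Lambda$ is a pseudo-arc. Then $\Psi|_\Lambda$ has zero entropy. Otherwise Katok's theorem \cite{Katok} would give a hyperbolic periodic saddle in $\Int D$, and its unstable manifold would be a curve contained in $\Lambda$. On the other hand, a transitive map of a nondegenerate continuum is chain mixing, so with the shadowing property it has positive entropy. Thus shadowing cannot be added to Theorem~\ref{thm:smooth} for $k\ge2$.
\end{rem}

\begin{rem}\label{rem:Herman}
Suppose that a $C^\infty$ diffeomorphism $\Psi$ is transitive on a nondegenerate invariant continuum $\Lambda$, and that $0\in\Lambda$ is a fixed point with derivative $R_\alpha$, where $\alpha$ is irrational. No small closed Jordan domain around $0$ is mapped into itself by $\Psi$ or $\Psi^{-1}$, since its intersection with $\Lambda$ would contradict transitivity. So every small Jordan curve around $0$ meets its image, and none is invariant. Herman's last geometric theorem \cite{FK} says that a Diophantine elliptic fixed point of a smooth map with this intersection property is surrounded by arbitrarily small invariant curves. Hence $\alpha$ is Liouville. Therefore $A_\infty$ is exactly the set of irrational $\alpha$ for which (a), (b) and (e) of Theorem~\ref{thm:smooth} can hold in class $C^\infty$.
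\end{rem}

\end{document}
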